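# A short proof of counting and equidistribution for strongly reversible closed geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Parkkonen–Paulin theorem on strongly reversible closed geodesics directly from mixing, without using any counting theorem for orbits or common perpendiculars. One exact identity gives the count, and the same identity with the ergodic theorem gives equidistribution. The original statement needs a correction: we give an example that satisfies its hypotheses and has an infinite counting function. Under exactly those hypotheses, we prove the theorem for the geodesics that meet a compact set. For geometrically finite groups this is the original statement. The proof includes weights and trees.

## 1. Statement and context

### Setting

Let $X$ be a complete simply connected Riemannian manifold of dimension at least $2$ with pinched curvature at most $-1$, and put $\bar X=X\cup\partial X$. Let $\Gamma$ be a nonelementary discrete group of isometries and $M=\Gamma\backslash X$. Fix $o\in X$ and write $|\gamma|=d(o,\gamma o)$. We view unit tangent vectors as geodesic lines $u:\mathbb R\to X$, with ends $u^\pm$, flow $g^tu=u(\cdot+t)$ and reversal $\iota u=u(-\,\cdot)$.

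Let $P=P\circ\iota$ be a bounded, Hölder, $\Gamma$-invariant potential on $T^1X$ with critical exponent $\delta>0$. Put
$$\rho(x,y)=\int_x^y(\delta-P),\qquad C_z(x,y)=\rho(x,z)-\rho(y,z),\qquad D_z(x,y)=d(x,z)-d(y,z).$$
The function $\rho$ is symmetric, $\Gamma$-invariant and additive along geodesics. Letting $z$ tend to $\partial X$ gives the Gibbs and Busemann cocycles. In the unweighted case, $P=0$ and $\rho=\delta d$.

Let $(\mu_x)$ be a Patterson density. These are finite measures whose support is the limit set $\Lambda$, with $\gamma_*\mu_x=\mu_{\gamma x}$ and $d\mu_y(\xi)=e^{C_\xi(x,y)}d\mu_x(\xi)$. The Gibbs measure, which is the Bowen–Margulis measure when $P=0$, is
$$d\tilde m(u)=e^{C_{u^-}(x,u(0))+C_{u^+}(y,u(0))}\,d\mu_x(u^-)\,d\mu_y(u^+)\,ds. \tag{1}$$
Here $ds$ is length along the line, and $x,y\in X$ are arbitrary. This measure is invariant under $\Gamma$, $g^t$ and $\iota$.

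A $\Gamma$-invariant measure $\tilde\nu$ induces the quotient measure $\nu$ defined by
$$\int\sum_{\gamma\in\Gamma}\phi\circ\gamma\;d\nu=\int\phi\,d\tilde\nu. \tag{2}$$
In particular $\tilde m$ induces a measure $m$ on $T^1M$.

For an involution $\alpha\in\Gamma$ with fixed set $F_\alpha$, let $\Omega_\alpha=\{\xi\in\partial X:\alpha\xi\ne\xi\}$. For $\xi\in\Omega_\alpha$, the line $(\alpha\xi,\xi)$ is reversed by $\alpha$. It therefore contains a unique fixed point $p_\alpha\xi$, which depends continuously on $\xi$. These lines are exactly the normals to $F_\alpha$, so $\Omega_\alpha$ is the unit normal bundle of $F_\alpha$. Its skinning measure is
$$d\sigma_\alpha(\xi)=e^{C_\xi(o,p_\alpha\xi)}d\mu_o(\xi).$$

Let $I,J$ be nonempty conjugation-invariant sets of involutions. The measures $\sigma_\alpha$ induce a measure $\sigma_I$ on $\Gamma\backslash\bigsqcup_{\alpha\in I}\Omega_\alpha$, and likewise for $J$. Inner and outer skinning measures have the same mass, so we do not distinguish them. The hypothesis of [PP] is:

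**(H)** $m$ is finite and mixing, and $\sigma_I,\sigma_J$ are finite and nonzero.

Under (H), put $\bar m=m/\|m\|$ and $\kappa=\|\sigma_I\|\,\|\sigma_J\|/(\delta\|m\|)$.

A *pair* is an element $c=(\alpha,\beta)\in I\times J$ with $\beta\alpha$ loxodromic. Both involutions conjugate $\beta\alpha$ to its inverse. So they act on its axis as reflections in two points $x,y$, the *feet* of $c$. Put $\ell=d(x,y)$, and parametrise the axis as $v$ with $v(0)=x$ and $v(\ell)=y$. Then $\beta\alpha$ translates by $2\ell$, and
$$x=p_\alpha v^+,\qquad y=p_\beta v^-.$$
Let $\mathrm{Leb}_c$ be the length measure on the closed orbit $(g^sv)_{0\le s\le2\ell}$ in $T^1M$. The weight of $c$ is the exponential of half its period:
$$W(c)=e^{\int_x^yP}=e^{\delta\ell-\rho(x,y)}.$$

**Sums over pairs run over $\Gamma$-conjugacy classes of pairs, with the factor $1/|\mathrm{Stab}_\Gamma(c)|$.** Set
$$N(T)=\sum_{2\ell\le T}W(c),\qquad \nu_T=\sum_{2\ell\le T}W(c)\,\mathrm{Leb}_c .$$
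These are the counting function and the measure of [PP]. Indeed, the multiplicity of an $\{I,J\}$-reversible class $[\gamma]$ is defined there by summing $1/|\mathrm{Stab}(F_\alpha)\cap\mathrm{Stab}(F_\beta)|$ over the classes of pairs with $\beta\alpha\in[\gamma]$. This intersection is $\mathrm{Stab}_\Gamma(c)$, because an involution of $X$ is determined by its fixed set.

A superscript $K$ restricts a sum to the pairs whose closed geodesic meets $K\subset M$. For $\psi\in C_c(T^1M)$, put
$$\theta_\psi(c)=\Big|\frac{\mathrm{Leb}_c(\psi)}{2\ell}-\bar m(\psi)\Big| .$$

### Results

**Theorem A.** *Assume (H). Let $K\subset M$ be a compact set such that the vectors based in its interior have positive $m$-measure. As $T\to\infty$:*

*(i) $N^K(T)\sim\kappa\,e^{\delta T/2}$.*

*(ii) $\|\nu^K_T\|\sim\kappa\,Te^{\delta T/2}$, and $\nu_T^K/\|\nu_T^K\|\to\bar m$ narrowly.*

*(iii) $\sum^K_{2\ell\le T}W(c)\,\theta_\psi(c)=o(e^{\delta T/2})$ for every $\psi\in C_c(T^1M)$.*

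**Corollary B.** *The superscript $K$ can be dropped if $\Gamma$ is geometrically finite, for instance a lattice in a rank one symmetric space. It can also be dropped if the fixed sets of $I$, or those of $J$, project into a compact subset of $M$.*

*In general, (i) holds for $N$ if and only if $N(T)-N^K(T)=o(e^{\delta T/2})$. In that case (ii) and (iii) also hold without $K$.*

The main theorem of [PP], Theorem 1.1, asserts under (H) alone, with $P=0$ and without $K$, the count (i) and, for $I=J$, the equidistribution in (ii). In that generality it is false.

**Proposition C.** *There is a discrete group $\Gamma<\mathrm{Isom}(\mathbb H^2)$ and a single conjugacy class $I=J$ of involutions such that (H) holds with $P=0$, but $N(T)=\infty$ for all large $T$.*

### Previous work and what is new

Sarnak [Sa] proved the count for $\mathrm{PSL}_2(\mathbb Z)$ and conjectured equidistribution. Erlandsson and Souto [ES] proved both for lattices in $\mathrm{PSL}_2(\mathbb R)$. The only general treatment I know is [PP], whose Sections 5 and 6 add weights and a count for trees. It passes through several multiset bijections to two substantial theorems:

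- The first is joint equidistribution of the ends of common perpendiculars [PP17; BPP, Chapters 11–12]. Its proof uses dynamical neighbourhoods, conditional measures on stable leaves, and an effective construction of perpendiculars.
- The second is equidistribution of length measure along perpendiculars. It is the subject of a separate paper [PP24].

Section 3 below replaces both. The test functions there cancel the density in (1) exactly, and equidistribution takes one further paragraph. Section 4 controls escape to infinity, and is unnecessary when $M$ is compact.

The proof also gives more than [PP]: equidistribution for $I\ne J$, equidistribution in trees (left open in [PP, §6]), and (iii), which says that most of the geodesics equidistribute individually. The error terms that [PP] adds in special cases are not part of its Theorem 1.1, and I do not reprove them.

Several ideas are borrowed. Counting by mixing is due to Margulis [Ma]; see [Ro] for Patterson measures and [OS, PP17] for thickened normal bundles. Pairs of involutions are used in [ES, PP]. Restricting to geodesics that meet a compact set, and bounding excursions by shadows, follows the treatment of all closed geodesics in [ST]. The counterexample uses Schottky products as in [DOP, Pe].

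## 2. Standard facts

Besides the ergodic theorem, Theorem A uses four basic facts. They also hold in trees. See [PPS, Chapter 3] and [BPP, Chapters 2–4], and [Tu] for (F3).

**(F1) Continuity.** The functions $C_z(x,y)$ and $D_z(x,y)$ are continuous on $\bar X\times X\times X$. In particular, they are bounded uniformly in $z$ when $x,y$ stay in a bounded set.

**(F2) Fellow travelling.** Given $L,\varepsilon>0$, there is $S$ with the following property. If two segments $u[0,t]$ and $u'[0,t']$ have corresponding ends within distance $L$, then for some $|s_0|\le L$ we have $d(u(s),u'(s+s_0))\le\varepsilon$ for all $S\le s\le t-S$.

**(F3) Convergence property.** If $\gamma_no\to\zeta\in\partial X$ and $\gamma_n^{-1}o\to\zeta'\in\partial X$, then $\gamma_n\to\zeta$ locally uniformly on $\bar X\setminus\{\zeta'\}$. If moreover $\zeta\ne\zeta'$, then $\gamma_n$ is eventually loxodromic, and its attracting and repelling points tend to $\zeta$ and $\zeta'$.

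**(F4) Shadow bound.** $\sup_n\sum_{n\le|\gamma|<n+1}e^{-\rho(o,\gamma o)}<\infty$. This follows at once from the shadow lemma [PPS, Lemma 3.10]: the terms are comparable to the $\mu_o$-measures of shadows with bounded overlap.

We also use that the number of $\gamma$ with $\gamma o$ in a ball of given radius is bounded independently of its centre.

## 3. Pairs with feet in a compact set

Functions on $M$ are viewed as functions on $X$, and as functions on $\Omega_\alpha$ through $p_\alpha$.

**Proposition 1.** *Let $0\le\chi\in C_c(M)$ and $\psi\in C_c(T^1M)$. As $t\to\infty$,*
$$e^{-\delta t}\sum_{\ell\le t}W(c)\chi(x)\chi(y)\to\frac{\sigma_I(\chi)\,\sigma_J(\chi)}{\delta\|m\|},\qquad e^{-\delta t}\sum_{\ell\le t}W(c)\chi(x)\chi(y)\,\theta_\psi(c)\to0 .$$

*Proof.* **Step 1: unfolding.** On $\bigsqcup_{\alpha\in I}\Omega_\alpha$, the function $\chi$ has compact support modulo $\Gamma$. By a partition of unity it is a finite sum of functions $\sum_\gamma f\circ\gamma$, where $0\le f\in C_c(\Omega_\alpha)$ for a single $\alpha$, and $\Lambda\not\subset\operatorname{supp}f$. Fix such $\alpha,f$, and likewise $\beta\in J$ and $f'\in C_c(\Omega_\beta)$.

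Let $h\ge 0$ be a function on $\mathbb R$. If $c_\gamma=(\alpha,\gamma\beta\gamma^{-1})$ is a pair, with data $v,x,y,\ell$, put
$$S_\gamma(t)=f(v^+)\,f'(\gamma^{-1}v^-)\,e^{-\rho(x,y)}\,h(\ell-t).$$
Otherwise put $S_\gamma(t)=0$. Unfolding the sum over classes cancels the factors $1/|\mathrm{Stab}_\Gamma(c)|$. So it suffices to prove, for $h(s)=e^{\delta s}1_{s\le0}$, that
$$\sum_\gamma S_\gamma(t)\to\frac{\sigma_\alpha(f)\,\sigma_\beta(f')}{\|m\|}\int h,\qquad \sum_\gamma S_\gamma(t)\,\theta_\psi(c_\gamma)\to0. \tag{3}$$

In a nonzero term, $x$ and $\gamma^{-1}y$ lie in a fixed bounded set. By (F1),
$$\ell=|\gamma|+O(1),\qquad\rho(x,y)=\rho(o,\gamma o)+O(1). \tag{4}$$
Thus (F4) gives $\sum_\gamma S_\gamma(t)\ll\sum_{n\in\mathbb Z}\sup_{[n,n+1]}h$, uniformly in $t$.

It is therefore enough to prove (3) for $h=k*k'$ with $0\le k,k'\in C_c(\mathbb R)$. Uniform approximation then gives all nonnegative $h\in C_c(\mathbb R)$, and truncation and squeezing give $e^{\delta s}1_{s\le0}$.

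**Step 2: an exact identity.** Choose $0\le a\in C(\partial X)$ with $\mu_o(a)=1$ and with support disjoint from that of $f$. For a line $u$, write $\eta=u^-$, $\xi=u^+$, $z=u(0)$ and $p=p_\alpha\xi$. Define $\phi\in C_c(T^1X)$ by
$$\phi(u)=a(\eta)\,f(\xi)\,k(D_\xi(p,z))\,e^{-C_\eta(o,z)-C_\xi(p,z)} .$$
The quantity $s=D_\xi(p,z)$ is a length parameter on the line. By (1),
$$\phi\,d\tilde m=a(\eta)\,d\mu_o(\eta)\cdot f(\xi)\,d\sigma_\alpha(\xi)\cdot k(s)\,ds,$$
so $\tilde m(\phi)=\sigma_\alpha(f)\int k$. Define $a'$ and $\phi'$ in the same way from $\beta,f',k'$. Put
$$A_\gamma(t)=\int\phi(u)\,\phi'(\gamma^{-1}\iota g^tu)\,d\tilde m(u). \tag{5}$$
The functions $\Phi=\sum_\gamma\phi\circ\gamma$ and $\Phi'=\sum_\gamma\phi'\circ\gamma$ lie in $C_c(T^1M)$. By (2) and mixing,
$$\sum_\gamma A_\gamma(t)=\int\Phi\cdot(\Phi'\circ\iota g^t)\,dm\;\longrightarrow\;\frac{\sigma_\alpha(f)\,\sigma_\beta(f')}{\|m\|}\int h. \tag{6}$$

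To compute $A_\gamma(t)$, write $q=\gamma\,p_\beta(\gamma^{-1}\eta)$ and $z'=u(t)$, and set
$$\ell^*=D_\xi(p,z')+D_\eta(q,z'),\qquad \rho^*=C_\xi(p,z')+C_\eta(q,z').$$
These do not change when $z'$ moves along the line, so they are functions of $(\eta,\xi)$. We have
$$\phi'(\gamma^{-1}\iota g^tu)=a'(\gamma^{-1}\xi)\,f'(\gamma^{-1}\eta)\,k'(\ell^*-t-s)\,e^{-C_\xi(\gamma o,z')-C_\eta(q,z')}.$$
Use (1) with base points $o$ and $\gamma o$. The exponents in (5) add up to
$$-C_\xi(p,z)-C_\eta(q,z')+C_\xi(\gamma o,z)-C_\xi(\gamma o,z')=-\rho^*.$$
Integrating in $s$ gives
$$A_\gamma(t)=\iint\Big[f(\xi)\,f'(\gamma^{-1}\eta)\,e^{-\rho^*}h(\ell^*-t)\Big]\;a(\eta)\,d\mu_o(\eta)\;a'(\gamma^{-1}\xi)\,d\mu_{\gamma o}(\xi). \tag{7}$$
This is an average, for a *probability* measure, of an expression of the same form as $S_\gamma(t)$.

**Step 3: comparison.** Suppose $A_\gamma(t)\ne0$ or $S_\gamma(t)\ne0$. Then there is a line $u$ such that
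$$u^+\in\operatorname{supp}f,\qquad\gamma^{-1}u^-\in\operatorname{supp}f',\qquad u(0)\text{ and }\gamma^{-1}u(t)\text{ lie in a fixed bounded set}. \tag{8}$$
In the first case take a line contributing to (5), and in the second take $v$. In particular $|\gamma|=t+O(1)$. We claim that, uniformly in $\gamma$,
$$A_\gamma(t)-S_\gamma(t)=o\big(e^{-\rho(o,\gamma o)}\big)\qquad(t\to\infty). \tag{9}$$

Take any sequence of quadruples $(t,\gamma,\eta,\xi)$ with $t\to\infty$, $\gamma$ as in (8), $\eta\in\operatorname{supp}a$ and $\gamma^{-1}\xi\in\operatorname{supp}a'$. It suffices to show that, along a subsequence, the bracket in (7) equals $S_\gamma(t)+o(e^{-\rho(o,\gamma o)})$.

By (8) we may assume that $\gamma o\to\zeta\in\operatorname{supp}f$ and $\gamma^{-1}o\to\zeta'\in\operatorname{supp}f'$. Since $\zeta\notin\operatorname{supp}a$ and $\zeta'\notin\operatorname{supp}a'$, (F3) gives
$$\xi\to\zeta,\qquad\gamma^{-1}\eta\to\zeta'.$$
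Since $\beta\zeta'\ne\zeta'$, (F3) also shows that $\gamma\beta\gamma^{-1}\to\zeta$ pointwise on $X$. Hence $\gamma\beta\gamma^{-1}\alpha$ sends $o$ towards $\zeta$, and its inverse sends $o$ towards $\alpha\zeta\ne\zeta$. So $c_\gamma$ is eventually a pair, with $v^-\to\alpha\zeta$ and
$$v^+\to\zeta,\qquad\gamma^{-1}v^-\to\zeta'.$$
Consequently $p$ and $x$ both tend to $p_\alpha\zeta$, while $\gamma^{-1}q$ and $\gamma^{-1}y$ both tend to $p_\beta\zeta'$.

The ends of the line $(\eta,\xi)$ stay apart, and so do their images under $\gamma^{-1}$. So this line contains points $z,z'$ with $z$ and $\gamma^{-1}z'$ bounded. They occur in this order, because $z'\to\zeta$. Directly from the definitions,
$$\rho^*=C_\xi(p,z)+\rho(z,z')+C_\eta(q,z'),$$
$$\rho(x,y)=C_y(x,z)+\rho(z,z')+C_z(y,z').$$
The first terms differ by $o(1)$ by (F1), since $\xi,y\to\zeta$ and $p,x\to p_\alpha\zeta$. So do the last terms, after applying $\gamma^{-1}$. Thus $\rho^*-\rho(x,y)\to0$. The same argument with $d$ gives $\ell^*-\ell\to0$. Together with (4) and the uniform continuity of $f,f',h$, this proves (9).

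By (F4) and (9),
$$\sum_\gamma|A_\gamma(t)-S_\gamma(t)|\to0. \tag{10}$$
With (6), this proves the first half of (3).

**Step 4: equidistribution.** The second half of the closed orbit of a pair is the reversal of its first half. Since $m$ is also $\iota$-invariant, we may assume $\psi=\psi\circ\iota$. Then $\mathrm{Leb}_c(\psi)=2\int_0^\ell\psi(g^sv)\,ds$. Put
$$\Theta_t(u)=\Big|\frac1t\int_0^t\psi(g^su)\,ds-\bar m(\psi)\Big|.$$
If $S_\gamma(t)\ne0$ and $u$ contributes to (5), the segments $u[0,t]$ and $[x,y]$ have ends at bounded distance. By (F2) and the uniform continuity of $\psi$, we get $\theta_\psi(c_\gamma)=\Theta_t(u)+o(1)$, uniformly. Since $\theta_\psi$ is bounded, (6) and (10) give
$$\sum_\gamma S_\gamma(t)\,\theta_\psi(c_\gamma)\le\int\Theta_t\,\Phi\cdot(\Phi'\circ\iota g^t)\,dm+o(1)\le\|\Phi\|_\infty\|\Phi'\|_\infty\int\Theta_t\,dm+o(1).$$
The right side tends to $0$ by the mean ergodic theorem. ∎

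## 4. The feet rarely escape

Let $B(R)$ be the open ball of radius $R$ about $o$. For an involution $\alpha$, put
$$d_\alpha=\tfrac12|\alpha|,\qquad w(\alpha)=e^{-\rho(o,\alpha o)/2}.$$
If $z\in\bar B(R)$ and $x$ is the midpoint of $[\alpha z,z]$, then (F1) gives
$$|d(x,z)-d_\alpha|\le R,\qquad e^{-\rho(x,z)}\asymp_R w(\alpha). \tag{11}$$
Let $E_R$ be the set of $\alpha\in I$ such that, for some $z\in\bar B(R)$, the open segment $(\alpha z,z)$ misses $\Gamma\bar B(R)$. The segment may be empty.

**Lemma 2.** *(a) $\sup_n\sum_{\beta\in J,\ n\le d_\beta<n+1}w(\beta)<\infty$.*

*(b) $\sum_{\alpha\in E_R}w(\alpha)<\infty$ for all large $R$.*

*Proof.* Since $\mu_o$ is not a point mass, there are $r,\varepsilon_0>0$ such that, for every $\zeta\in\partial X$, the set
$$V_\zeta=\{\xi\ne\zeta:\text{the line }(\zeta,\xi)\text{ meets }B(r)\}$$
has $\mu_o$-measure greater than $\varepsilon_0$. Let $O_\alpha$ be the set of $\xi\in\Omega_\alpha$ whose ray $[p_\alpha\xi,\xi)$ meets $B(r)$.

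We have $\mu_o(O_\alpha)>\varepsilon_0$ for all but finitely many $\alpha$. Otherwise, choose exceptions with $\alpha_no=\alpha_n^{-1}o\to\zeta\in\partial X$, and let $\xi\in V_\zeta$. By (F3), $\alpha_n\xi\to\zeta$, so the line $(\alpha_n\xi,\xi)$ eventually contains a point $z_n\in B(r)$. Also $\alpha_nz_n\to\zeta$, so the midpoint $p_{\alpha_n}\xi$ of $[\alpha_nz_n,z_n]$ precedes $z_n$. Thus $\xi\in O_{\alpha_n}$ eventually, and Fatou's lemma gives a contradiction.

By (11), $d\sigma_\alpha/d\mu_o\asymp w(\alpha)$ on $O_\alpha$. Hence $w(\alpha)\ll\sigma_\alpha(O_\alpha)$, with finitely many exceptions. For $E\subset I$, let $n_E(\alpha,\xi)$ be the number of $\gamma$ such that $\gamma^{-1}\alpha\gamma\in E$ and $[p_\alpha\xi,\xi)$ meets $\gamma B(r)$. By (2),
$$\sum_{\alpha\in E}w(\alpha)\ll1+\sum_{\alpha\in E}\sigma_\alpha(O_\alpha)=1+\int n_E\,d\sigma_I\le1+\|\sigma_I\|\sup n_E,$$
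with a constant independent of $E$. The same holds for $J$. It remains to bound $n_E$.

(a) Take $E=\{\beta\in J:n\le d_\beta<n+1\}$. By (11), each counted point $\gamma o$ is within $2r+1$ of the point at time $n$ on the ray. So $n_E$ is bounded independently of $n$.

(b) Take $E=E_R$ with $R\ge r+1$. Let $\alpha\in E_R$, with $z$ as in the definition, and suppose that $[p_\alpha\xi,\xi)$ contains a point $z'\in B(r)$. By (F2) there is $S=S(R)$ such that each point of $[\alpha z',z']$ at distance at least $S$ from its ends is within $1$ of $(\alpha z,z)$. Such a point lies outside $\Gamma B(r)$. So the ray first enters $\Gamma B(r)$ within distance $S$ of $z'$.

By equivariance, on any ray, each counted point $\gamma o$ is within $S+r$ of the point of first entry into $\Gamma B(r)$. So $n_E$ is bounded. ∎

**Proposition 3.** *Given a compact $K\subset M$ and $\varepsilon>0$, there is a compact $K'\subset M$ with the following property. For every $t$, the pairs with a foot projecting outside $K'$ contribute at most $\varepsilon e^{\delta t}$ to $N^K(2t)$.*

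*Proof.* By symmetry it suffices to treat the foot $x$. Take $R$ so large that Lemma 2(b) holds and the image of $\bar B(R)$ contains $K$.

The closed geodesic of a pair is the image of $[x,y]$. If it meets $K$, let $z$ be the first point of $[x,y]$ in $\Gamma\bar B(R)$, and conjugate the pair so that $z\in\bar B(R)$. Then $\alpha\in E_R$. Applying (11) to both involutions gives
$$\ell\ge d_\alpha+d_\beta-2R,\qquad W(c)\ll w(\alpha)\,w(\beta)\,e^{\delta(d_\alpha+d_\beta)}.$$
By Lemma 2(a), the pairs with a given $\alpha$ and with $\ell\le t$ contribute
$$\ll w(\alpha)\sum_{0\le n\le t-d_\alpha+2R}e^{\delta(d_\alpha+n)}\ll w(\alpha)\,e^{\delta t}.$$
By Lemma 2(b), the $\alpha$ outside a suitable finite set contribute at most $\varepsilon e^{\delta t}/2$ in total. For $\alpha$ in that finite set, $d(o,x)\le d_\alpha+2R$ is bounded. ∎

## 5. Proof of Theorem A and Corollary B

Choose $0\le\psi_0\in C_c(T^1M)$ supported over $K$, with $\bar m(\psi_0)>0$. A pair whose geodesic misses $K$ has $\theta_{\psi_0}(c)=\bar m(\psi_0)$. By the second limit in Proposition 1, these pairs contribute nothing to the first limit. So Proposition 1 remains true with $\sum^K$ in place of $\sum$.

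Now take $0\le\chi\le1$ equal to $1$ on larger and larger compact sets. Proposition 3 then gives (i) and, since $\theta_\psi$ is bounded, (iii).

For every fixed $L>0$ and $T>L$,
$$(T-L)\big(N^K(T)-N^K(T-L)\big)\le\|\nu_T^K\|\le T\,N^K(T).$$
So (i) implies $\|\nu_T^K\|\sim\kappa Te^{\delta T/2}$. By (iii),
$$\big|\nu_T^K(\psi)-\|\nu_T^K\|\,\bar m(\psi)\big|\le T\sum\nolimits^K_{2\ell\le T}W(c)\,\theta_\psi(c)=o(\|\nu_T^K\|).$$
Weak-star convergence of probability measures to a probability measure is narrow. This proves (ii), and so Theorem A. ∎

If $\Gamma$ is geometrically finite, its convex core is covered by a compact set and the image of a family of disjoint open horoballs. No line lies in a horoball, so every closed geodesic meets that compact set. If the fixed sets of $I$ or $J$ project into a compact set, the geodesic of every pair meets it. In both cases the restriction to $K$ is vacuous for large $K$.

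The last part of Corollary B follows from Theorem A, the boundedness of $\theta_\psi$, and $\|\nu_T-\nu_T^K\|\le T(N(T)-N^K(T))$. ∎

## 6. Trees

Let $X$ be a simplicial tree of bounded degree without leaves, on which $\Gamma$ acts without inversions. Let $P$ be a bounded invariant function on unoriented edges, again with $\delta>0$. As in [PP, §5] there are two cases:

- $X_0$ is the vertex set and $\mathbb T=\mathbb Z$.
- The length spectrum is $2\mathbb Z$, $X_0$ is the set of vertices at even distance from the vertex $o$, and $\mathbb T=2\mathbb Z$.

Keep only the lines with $u(0)\in X_0$, the ends with $p_\alpha\xi\in X_0$, and the pairs with both feet in $X_0$. Assume (H) for these restricted measures and the flow $(g^t)_{t\in\mathbb T}$. The hypotheses of [PP, Theorem 5.1] give this, as noted there.

**Theorem A and Corollary B then hold for $T\in2\mathbb T$, with $1/\delta$ in $\kappa$ replaced by $\sum_{s\in\mathbb T,\,s\le0}e^{\delta s}$.** This sum is $1/(1-e^{-\delta})$ or $1/(1-e^{-2\delta})$, as in [PP]. The proof is the one above, with three adjustments.

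*Time.* In (1) and in Steps 1–3, use counting measure on $\mathbb T$. Let $\mathrm{Leb}_c$ be the uniform measure of mass $2\ell$ on the periodic $\mathbb T$-orbit, and use discrete averages in Step 4. End terms change these averages by $O(1/t)$.

*Parity.* In Lemma 2, keep only the $\alpha$ for which the midpoint of $[o,\alpha o]$ lies in $X_0$, and likewise for $\beta$. In a tree, the projection to $F_\alpha$ is constant on any ball disjoint from $F_\alpha$. So, with finitely many exceptions, this midpoint equals $p_\alpha\xi$ for all $\xi\in O_\alpha$, and it equals the foot used in Proposition 3.

*Multiplicity.* In a tree, $n_\alpha>1$ conjugates of $\alpha$ may share a fixed set, and [PP] identifies them. Accordingly, divide $\sigma_\alpha$ and $w(\alpha)$ by $n_\alpha$, and $W(c)$ by $n_\alpha n_\beta$. These factors are conjugation-invariant and pass through every step.

By the orbit–stabiliser formula, this counts classes of pairs of identified involutions with the factor $1/|\mathrm{Stab}(F_\alpha)\cap\mathrm{Stab}(F_\beta)|$. That is the sum estimated in the proof of [PP, Theorem 5.1]. (For the multiplicity displayed in [PP, §3] to agree with it in general, the intersection of stabilisers there should be read as $\mathrm{Stab}_\Gamma(c)$.)

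## 7. Proof of Proposition C

This section is not used in the proof of Theorem A. The example repeats one piece of topology periodically along an infinite mirror. A cusp elsewhere raises $\delta$ enough to make all the measures finite.

**The group.** In $X=\mathbb H^2$, let $\alpha$ be the reflection in a line $L$ through $o$. Let $\tau$ be a translation along $L$, and let $b$ be a translation along a line at positive distance from $L$. If their translation lengths are large, then $\tau,b,\alpha b\alpha$ freely generate a Schottky group of critical exponent less than $1/2$. It has index two in
$$H_0=(\langle\alpha\rangle\times\langle\tau\rangle)*\langle b\rangle .$$
Put $b_n=\tau^nb\tau^{-n}$. Let $H$ be the subgroup generated by $\alpha$ and all the $b_n$, $n\in\mathbb Z$. It is the free product of $\langle\alpha\rangle$ and the $\langle b_n\rangle$, and $H_0=H\rtimes\langle\tau\rangle$.

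Use the upper half-plane, with $\infty$ outside the limit set of $H_0$ and with trivial stabiliser in $H_0$. After rescaling, $\{|z|\ge1\}$ is disjoint from $H_0o$ and from its other $H_0$-translates. Put
$$U=\{|z|\ge2\},\qquad U'=\{|z|\le2\},\qquad G=\langle z\mapsto z+6\rangle,$$
where $U,U'$ are closed subsets of $\bar X$. Nontrivial elements of $H_0$ send $U$ into $\{|z|<1\}$. Nontrivial elements of $G$ send $U'$ into $\{|z|\ge4\}$. By ping-pong, $\Gamma=\langle H,G\rangle$ is discrete and equals $H*G$, and $\Lambda$ misses $\{1<|z|<4\}$. Let $I=J$ be the conjugacy class of $\alpha$ in $\Gamma$.

**The count is infinite.** The products
$$(b_n\alpha b_n^{-1})\,\alpha=\tau^n(b\alpha b^{-1}\alpha)\tau^{-n}$$
are loxodromic and have the same translation length. By the normal form in a free product, they are pairwise nonconjugate in $\Gamma$. The corresponding pairs have trivial stabilisers. So $N(T)=\infty$ for all large $T$.

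**The Patterson measure.** Since $\Gamma$ is nonelementary and contains a parabolic, $\delta>1/2$ [Be]. The Poincaré series of $H_0$ and of $G$ converge at every exponent greater than $1/2$.

The closure of $H_0o$ is disjoint from $U$. Hence $d(ho,z)=|h|+d(o,z)+O(1)$ for $h\in H_0$ and $z\in U\cap X$. The same holds for $G$ and $U'$. It follows that
$$\mu_o(hU)=\mu_{h^{-1}o}(U)\ll e^{-\delta|h|}\quad(h\in H_0),\qquad\mu_o(gU')\ll e^{-\delta|g|}\quad(g\in G). \tag{12}$$

Take $\mu_o$ from Patterson's construction. It is a weak limit, as $s\downarrow\delta$, of probability measures giving $\gamma o$ a mass proportional to $\omega(|\gamma|)e^{-s|\gamma|}$. Here $\omega>0$ is nondecreasing, and $\omega(t+t')\ll_\varepsilon e^{\varepsilon t}\omega(t')$ for every $\varepsilon>0$.

The closed sets $h(U\cup\{o\})$, $h\in H$, cover $\Gamma o$. By the distance estimate above, their masses are $\ll_\varepsilon e^{-(\delta-\varepsilon)|h|}$, uniformly for $s$ near $\delta$. This bound is summable for small $\varepsilon$, so $\mu_o$ is carried by $HU$. In the same way it is carried by $GU'$.

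**The skinning measure is finite and nonzero.** Every point of $L$ is at bounded distance from some $\tau^no$. By (12),
$$\|\sigma_I\|\le\|\sigma_\alpha\|\ll\sum_n\|\mu_{\tau^no}\|\le\sum_n\sum_{h\in H}\mu_{h^{-1}\tau^no}(U)\ll\sum_{h\in H_0}e^{-\delta|h|}<\infty .$$
It is nonzero because $\Lambda\not\subset\partial L$.

**The measure $m$ is finite and mixing.** The $\Gamma$-translates of the line $\Sigma=\{|z|=2\}$ are uniformly separated. They cut $X$ into translates of the two regions $X\setminus HU$ and $X\setminus GU'$. Since $\mu_o$ is carried by each of $HU$ and $GU'$, and $\pm2\notin\Lambda$, almost no line has an end in the closure of a region.

So almost every line is cut into finite segments. Each is a translate of a segment from $\Sigma$ to $h\Sigma$, for some $h\in(H\cup G)\setminus\{1\}$.

A line with ends in $\Lambda$ can cross $\Sigma$ only at bounded distance from $o$. On such lines the density in (1), with base points $o,o$, is bounded, and the segment from $\Sigma$ to $h\Sigma$ has length at most $|h|+O(1)$. The forward end of the line lies in $hU$ if $h\in H$, and in $hU'$ if $h\in G$. By (12),
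$$\|m\|\ll\sum_{h\in H\cup G}(1+|h|)\,e^{-\delta|h|}<\infty .$$

The length spectrum of a nonelementary Fuchsian group is not contained in a discrete subgroup of $\mathbb R$ [Da]. Hence the finite measure $m$ is mixing [Ba; Ro, Chapter 3]. So (H) holds. ∎

Taking both convex sets to be the image of $L$, the example shows that the orbifold form of [PP17, Theorem 1] needs a similar proviso. The weak-star statement [PP17, Theorem 2] is unaffected.
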